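\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\gF}{\mathfrak F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tX}{\widetilde X}
\newcommand{\tR}{\widetilde R}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\spec}{\operatorname{spec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hydrogen binding energy to all orders]
{The binding energy for Hydrogen in non-relativistic QED to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the binding energy of a hydrogen-like atom in the
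Pauli-Fierz model with fixed ultraviolet cutoff, with or without spin, has a
complete asymptotic expansion in powers of the fine structure constant
$\alpha$ and of $\log\alpha^{-1}$. We express the full term of order
$\alpha^5$ through the Bethe logarithm and the effective mass. The proof
shows that the perturbation series in the coupling to the photons converges
uniformly as the Coulomb potential is switched off. In particular, the
self-energy and the effective mass of the free electron are analytic in
$\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

In Schr\"odinger theory, an electron of mass $1/2$ is bound to a nucleus of
charge number $Z$ with the energy $(Z\alpha)^2/4$. In the Pauli-Fierz model,
whose spectral analysis goes back to Bach, Fr\"ohlich and Sigal \cite{BFS},
the electron also interacts with the photons below a fixed ultraviolet
cutoff. The binding energy is then $\Sigma_0-\Sigma$, where $\Sigma$ and
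$\Sigma_0$ are the ground state energies with and without the nucleus.
Ordinary perturbation theory fails for two reasons. Photons are massless, so
neither energy is isolated in the spectrum. Moreover, the spacing of the
atomic levels is of order $\alpha^2$ and vanishes together with the
coupling.

The most precise result known to us is due to Barbaroux, Chen, Vougalter and
Vugalter \cite{BCVV}. For a spinless electron and $Z=1$, they obtained
\begin{equation}\label{eq:old}
 \Sigma_0-\Sigma=\tfrac14\alpha^2+e^{(1)}\alpha^3+e^{(2)}\alpha^4
 +e^{(3)}\alpha^5\log\alpha^{-1}+o(\alpha^5\log\alpha^{-1}).
\end{equation}
Barbaroux and Vugalter then expanded $\Sigma_0$ with an error
$O(\alpha^5)$ \cite{BV1}. For an electron with spin, they determined the
binding energy up to the order $\alpha^3$, with an error
$O(\alpha^{19/6})$, and left the logarithmic term open \cite{BV2}. Earlier,
Hainzl and Seiringer \cite{HS} had studied the first order in $\alpha$ with
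$Z\alpha$ held fixed, and its relation to Bethe's formula \cite{Bethe}.

Expansions to all orders are known in a different regime, where the
ultraviolet cutoff is of the order of the Rydberg energy and hence shrinks
like $\alpha^2$. There, Bach, Fr\"ohlich and Pizzo \cite{BFP} found an
expansion with $\alpha$-dependent coefficients. Hasler and Herbst \cite{HH}
proved, for spinless electrons, that the ground state energy is analytic in
the coupling constant. Their radius of convergence is not controlled when
the level spacing becomes small compared with the cutoff, as it does in
\eqref{eq:old}. For the free electron, the effective mass was constructed in
\cite{BCFS,Chen,FP}.

We prove that, with or without spin,
\begin{equation}\label{eq:new}
 \Sigma_0-\Sigma\ \sim\ \sum_{n\ge2}\alpha^n\,P_n(\log\alpha^{-1})
 \qquad(\alpha\to0),
\end{equation}
where the $P_n$ are polynomials. The polynomials $P_2,\dots,P_5$ are given
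in Theorem~\ref{thm:main}.

\subsection*{Organization of the proof}
We treat the strength $\beta=Z\alpha$ of the Coulomb potential as an
independent parameter. The model and the results are stated in
Section~\ref{S2}.

\underline{Convergence of the perturbation series.} In
Sections~\ref{S3}--\ref{S5} we show that
$\Sigma=\sum_nE_n(\beta)\alpha^n$, with a radius of convergence independent
of $\beta$. We lower an infrared cutoff step by step, following Pizzo
\cite{Pizzo}. The operators are not self-adjoint, and the resolvent bounds
grow at each step. As in Bach, Ballesteros and Pizzo \cite{BBP}, this loss
is offset by an infrared gain, which here comes from a Cauchy estimate in a
complex momentum. We run the iteration for the free electron down to a scale
slightly above $\beta^2$, insert the Coulomb potential there, and continue.

\underline{The term of order $\beta^2$.} In Section~\ref{S6} we identify
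this term with the effective mass. The comparison with the mass shell is in
the spirit of Lieb and Seiringer \cite{LS}.

\underline{Expansion of the coefficients.} In Section~\ref{S7} we show that
each $E_n(\beta)$ is a polynomial in $\log\beta$ whose coefficients are
convergent power series in $\beta$. We use Schwinger's formula for the
Coulomb resolvent \cite{Schwinger} and sectors of the kind introduced by
Hepp \cite{Hepp}. The integration lemma that we need is an elementary
relative of the results of \cite{CLR}. Section~\ref{S8} evaluates $E_1$ and
concludes the proof. Two auxiliary lemmata are proved in
Appendix~\ref{SA}.

\section{The model}\label{S2}

Let $\gF$ be the bosonic Fock space over $L^2(\R^3)\otimes\C^2$, with vacuum
$\Omega$, field energy $H_f$ and field momentum $P_f$. Let
$\varepsilon_1(k),\varepsilon_2(k)$ be real orthonormal polarization vectors
which are orthogonal to $k$ and depend only on $k/|k|$. The cutoff $\chi$ is
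a real bounded measurable function on $[0,\infty)$ which equals $1$ near $0$
and vanishes beyond some $\Lambda\ge1$. We set
\begin{align*}
 A&=\sum_{\lambda=1,2}\int\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,
 \varepsilon_\lambda(k)\big(a_\lambda(k)+a^*_\lambda(k)\big)\,dk,\\
 B&=\sum_{\lambda=1,2}\int\frac{\chi(|k|)}{2\pi|k|^{1/2}}\,
 ik\wedge\varepsilon_\lambda(k)\big(a_\lambda(k)-a^*_\lambda(k)\big)\,dk.
\end{align*}
Fix $\gamma\in\R$ and put $g=\sqrt\alpha$. The self-energy operator at total
momentum $p$ acts on $\C^2\otimes\gF$ and is given by
\[
 T(p)=\ :(p-P_f-gA)^2:\ +\ \gamma g\,\sigma\cdot B+H_f,
\]
where the colons denote normal ordering of $A^2$, and $\sigma$ is the vector
of Pauli matrices. The Hamiltonian of the atom acts on
$L^2(\R^3)\otimes\C^2\otimes\gF$ and is given by
\[
 H=T(P)-V,\qquad P=-i\nabla_x,\qquad V=\beta/|x|.
\]
This is the Pauli-Fierz operator conjugated by $e^{iP_f\cdot x}$. For
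$\gamma=0$ it is equivalent to two copies of the operator of \cite{BCVV},
and $|\gamma|=1$ describes an electron with spin. We write
\[
 \Sigma=\Sigma(\alpha,\beta)=\inf\spec H,\qquad \Sigma_0=\Sigma(\alpha,0).
\]
The effective mass $m=m(\alpha)$ is defined by
\begin{equation}\label{eq:mass}
 \inf\spec T(p)=\Sigma_0+\frac{p^2}{2m}+o(p^2)\qquad(p\to0).
\end{equation}

Let $u$ be the normalized positive ground state of $P^2-V$, and let $u_1$ be
this function for $\beta=1$. Let $\varrho$ be the sum of the spectral
measures of $P^2-|x|^{-1}+\frac14$ in the three vectors $\partial_ju_1$. The
Bethe logarithm is
\[
 \log k_0=4\int\xi\log(4\xi)\,d\varrho(\xi)\approx2.984.
\]
We also set
\[
 c_*=\lim_{\delta\to0}\Big(\log\delta
 +\int_\delta^\infty\!\frac{\chi(t)^2\,dt}{t(1+t)^2}\Big)
 -\int_0^\infty\!\chi(t)^2\Big(\frac1{(1+t)^3}
 +\gamma^2\frac{t(2t-1)}{(1+t)^5}\Big)dt .
\]

\begin{theorem}\label{thm:main}
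Let $Z>0$ and $\beta=Z\alpha$. There are polynomials $P_n$, with
$\deg P_n\le6(n-4)$ for $n\ge4$, such that for every $N\ge4$, as
$\alpha\to0$,
\[
 \Sigma_0-\Sigma=\sum_{n=2}^N\alpha^nP_n(\log\alpha^{-1})
 +O\big(\alpha^{N+1}(\log\alpha^{-1})^{6(N-3)}\big).
\]
The effective mass is a convergent series
$m=\frac12+\sum_{n\ge1}m_n\alpha^n$, with
\begin{equation}\label{eq:m1}
 m_1=\frac4{3\pi}\int_0^\infty\chi(t)^2
 \Big(\frac1{1+t}+\frac{\gamma^2t^2}{(1+t)^3}\Big)dt .
\end{equation}
We have $P_2=Z^2/4$, $P_3=Z^2m_1/2$, $P_4=Z^2m_2/2$, and
\[
 P_5(L)=-\frac{4Z^4}{3\pi}\,L+\frac{Z^2m_3}2
 -\frac{2Z^4}{3\pi}\Big(\log\frac4{k_0Z^2}+c_*\Big).
\]
\end{theorem}

We deduce this from a result in which $\alpha$ and $\beta$ are independent.

\begin{theorem}\label{thm:two}
There are $\alpha_0,\beta_0,C>0$ such that the following statements hold for
$0\le\beta\le\beta_0$.

\textup{(i)} The mass $m$ exists for $0\le\alpha<\alpha_0$. Both $m$ and
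$\Sigma(\cdot,\beta)$ extend to analytic functions on $|\alpha|<\alpha_0$
which are bounded by $C$. We write $\Sigma=\sum_{n\ge0}E_n(\beta)\alpha^n$.

\textup{(ii)} For $0\le\alpha<\alpha_0$ we have
$|\Sigma_0-\Sigma-\frac12m\beta^2|\le C\beta^{7/2}$.

\textup{(iii)} For each $n\ge1$ there are functions $f_{n,l}$, analytic near
$0$, such that for all sufficiently small $\beta>0$,
\[
 E_n(\beta)=E_n(0)-\frac{m_n}2\beta^2
 +\beta^4\sum_{l=0}^{6n}f_{n,l}(\beta)(\log\beta^{-1})^l .
\]

\textup{(iv)} The coefficient $m_1$ is given by \eqref{eq:m1}, and as
$\beta\to0$,
\[
 E_1(\beta)=E_1(0)-\frac{m_1}2\beta^2
 +\frac{2}{3\pi}\beta^4\Big(\log\frac4{k_0\beta^2}+c_*\Big)+o(\beta^4).
\]
\end{theorem}

\begin{remark}
Our value of $P_3$ agrees with \cite{BV2}, where a missing factor $1/3$ in
the coefficient $e^{(1)}$ of \cite{BCVV} is pointed out. The expression for
$e^{(3)}$ printed in the arXiv version of \cite{BCVV} evaluates to
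$-1/(12\pi)$. The same one-photon integral, computed in Section~\ref{S8},
gives $-4/(3\pi)$, which is Bethe's value. We do not use the results of
\cite{BCVV}.
\end{remark}

\begin{remark}
The $m_n$ are the limits of the Rayleigh-Schr\"odinger coefficients of the
infrared regularized mass (Proposition~\ref{prop:free}). We do not evaluate
$m_2$ and $m_3$. We do not claim that the bound on $\deg P_n$ is optimal, or
that the rearranged series \eqref{eq:new} converges.
\end{remark}

\section{Bounds on the resolvent under lowering of the infrared cutoff}
\label{S3}

In Sections~\ref{S3}--\ref{S5} we allow $g\in\C$ and $p\in\C^3$, with $|g|$
small and $|\Im p|\le1$, and we assume $\beta\le1$. We write $p^2=p\cdot p$,
while $|p|$ is the Hermitian norm.

For $0<s\le1$, let $\gF_s$ be the Fock space of the modes
$s\le|k|\le\Lambda$, and let $T_s(p)$ be the operator $T(p)$ built from
these modes. Put $H_s(p)=T_s(P+p)-V$ and $H_s=H_s(0)$. A real shift of $p$
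changes $H_s(p)$ by a unitary conjugation.

We let $X_s(p)$ stand for either $T_s(p)$ or $H_s(p)$, and we put
$v=\frac12\nabla_pX_s(p)$. Let $D=(\Re p-P_f)^2+H_f+1$ in the first case and
$D=(P+\Re p-P_f)^2+H_f+1$ in the second. The standard bounds on creation and
annihilation operators, together with Hardy's inequality, give
\[
 \|v\psi\|\le C\|D^{1/2}\psi\|,\qquad
 \|(X_s(p)-D)\psi\|\le\tfrac12\|D\psi\|+C\|\psi\|.
\]
Hence $X_s(p)$ is an analytic family of type (A) in $(g,p)$, and
\begin{equation}\label{eq:graph}
 \|D\psi\|\le C\|(X_s(p)+z)\psi\|+C\|\psi\|\qquad(\Re z\ge-1),
\end{equation}
uniformly in $s$ and $p$.

For real $(g,p)$, the operator $X_s(p)$ commutes with $\sigma_2\mathcal C$,
where $\mathcal C$ is complex conjugation in the momentum representation.
This antiunitary operator has square $-1$. Thus all eigenvalues have even
multiplicity (Kramers degeneracy, see \cite{LMS}).

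For $s'<s$, write $\gF_{s'}=\gF_s\otimes\gF'$. Let $\omega$, $q$, $A'$ and
$B'$ be the energy, the momentum and the fields on $\gF'$. Then
$|q|\le\omega$, and the spectrum of $\omega$ lies in
$\{0\}\cup[s',\infty)$. We have $X_{s'}(p)=\tX+W$, where
\[
 \tX=X_s(p-q)+\omega,\qquad
 W=-2gA'\cdot(v-q)+g^2:\!A'^2\!:+\ \gamma g\,\sigma\cdot B'.
\]
The operator $\tX$ is a direct integral over the values of $(q,\omega)$. It
satisfies \eqref{eq:graph}, with $D$ now defined over $\gF_{s'}$. Moreover,
\begin{equation}\label{eq:soft}
 \|A'\psi\|+s^{-1}\|B'\psi\|\le Cs^{1/2}\|(\omega+s)^{1/2}\psi\|,\qquad
 \|:\!A'^2\!:\psi\|\le Cs\|(\omega+s)\psi\|.
\end{equation}
Since $D$ commutes with $\omega$ and $D\ge\omega+1$, it follows that
\begin{equation}\label{eq:W}
 \|W\psi\|\le C|g|s^{1/2}\|\min(1,\omega+s)^{1/2}D\psi\| .
\end{equation}

The bound \eqref{eq:W} also holds when $\gF'$ contains all the modes absent
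from $\gF_s$. For real $g$, the operator $\tX$ associated with $H_s$ has the
same spectral infimum as $H_s$. Hence
\begin{equation}\label{eq:remove}
 |\Sigma-\inf\spec H_s|\le Cs^{1/2}\qquad(g\in\R,\ 0\le\beta\le1).
\end{equation}

\begin{definition}
An operator $X$ is \emph{of type} $(E,\Delta,K)$ if
\[
 \|(X-E+z)^{-1}\|\le K/|z|\qquad(\Re z\ge-\Delta,\ z\ne0),
\]
and the Riesz projection of $X$ at $E$ has rank two.
\end{definition}

In the next two lemmata, $(g,p)$ ranges over a convex open set containing
real points, and $E$ is analytic in $(g,p)$.

\begin{lemma}\label{lem:center}
Suppose that $R(z)=(X_s(p)-E+z)^{-1}$ satisfies $\|R(z)\|\le K/|z|$ for
$\Re z\ge-\Delta/2$, $|z|\ge\Delta/8$. Suppose also that
$\|R-R_0\|\le\delta/\Delta$ on the circle $|z|=\Delta/8$, where $\delta<1$.
Here $R_0$ is analytic in the disc, except for a simple pole at $0$ whose
residue is a projection $\Pi_0$ of rank two. Then $X_s(p)$ is of type
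$(E',\Delta/4,2K)$. The eigenvalue $E'$ and its projection $\Pi'$ are
analytic, and
\[
 |E'-E|\le\delta\Delta/64,\qquad\|\Pi'-\Pi_0\|\le\delta/8 .
\]
\end{lemma}

\begin{proof}
Let $\Pi'=(2\pi i)^{-1}\oint R\,dz$. Then $\|\Pi'-\Pi_0\|\le\delta/8$, so
$\Pi'$ has rank two. The operator
\[
 (X_s(p)-E)\Pi'=-\frac1{2\pi i}\oint z(R-R_0)\,dz
\]
has norm at most $\delta\Delta/64$. Put
$E'=\frac12\operatorname{tr}X_s(p)\Pi'$. The identity $(X_s(p)-E')\Pi'=0$
holds for real $(g,p)$ by Kramers degeneracy, and hence everywhere by
analyticity. Thus $z(X_s(p)-E'+z)^{-1}$ is analytic for
$\Re z\ge-\Delta/4$. It is bounded by $2K$ there when $|z|\ge\Delta/4$, and
the maximum principle gives the same bound for $|z|\le\Delta/4$.
\end{proof}

\begin{lemma}\label{lem:step}
There are an absolute constant $a\ge1$ and a constant $C$ with the following
property. Let $s'<s$, $\sqrt s\le\theta\le1$, $K\ge1$ and $|E|\le\frac12$.
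Let $X_s(p)$ be of type $(E,s'/2,K)$, with projection $\Pi$. Put
$\tR=(\tX-E+z)^{-1}$ and $R_*=(X_s(p)-E+s)^{-1}$, and assume that
\begin{itemize}
\item[(a)] $\|(|z|+\omega)\tR\|\le K$ for $\Re z\ge-s'/2$, $z\neq0$;
\item[(b)] $\|R_*vR_*\|\le K^2\theta s^{-2}$.
\end{itemize}
If $\delta:=C|g|(Ks/s')^a\theta^{1/8}<1$, then $X_{s'}(p)$ is of type
$(E',s'/4,4K)$, with analytic $E'$ and $\Pi'$. Moreover,
$|E'-E|\le\delta s'$ and $\|\Pi'-\Pi\|\le\delta$, where $\Pi$ is extended by
the projection onto the vacuum of $\gF'$.
\end{lemma}

\begin{proof}
Let $\Re z\ge-s'/2$ and $|z|\ge s'/8$. We write $\lesssim$ for an inequality
up to a constant times a fixed power of $Ks/s'$. By (a) and
\eqref{eq:graph}, in each fiber,
\begin{equation}\label{eq:DR}
 \|D\tR\|\lesssim1+(|z|+\omega)^{-1}.
\end{equation}
Together with \eqref{eq:W}, this gives, for $b\ge0$,
\begin{equation}\label{eq:WR}
 \|W\tR\,1_{\omega\ge b}\|\lesssim
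 |g|\Big(s^{1/2}+\Big(\frac s{|z|+b}\Big)^{1/2}\Big).
\end{equation}
In particular, $\|W\tR\|\lesssim|g|$. We claim that
\begin{equation}\label{eq:gain}
 \|(W\tR)^2\|+|z|\,\|\tR W\tR\|\lesssim|g|\theta^{1/8}.
\end{equation}

Put $d=s\theta^{-1/4}$, so that $s\le d\le\theta$, and let
$F=1_{\omega\le d}$. If $|z|\ge d$, the claim follows from \eqref{eq:WR}.
The same argument applies on the range of $1-F$. It remains to treat the
range of $F$ when $|z|<d$.

Since $W$ changes $\omega$ by at most $2s$, we have $WF=F'WF$ with
$F'=1_{\omega\le3d}$. From $X_s(p-q)=X_s(p)-2q\cdot v+q^2$ we get
\[
 \tR F=R_*L,\qquad L=\big(1+(2q\cdot v-q^2-\omega-z+s)\tR\big)F .
\]
By (a) and \eqref{eq:DR}, $\|L\|\lesssim1$. The same argument for the
adjoints gives $\tR F'=L'R_*$ with $\|L'\|\lesssim1$.

The operator $R_*$ commutes with $A'$, $B'$, $q$ and $F$. Therefore (b) and
\eqref{eq:soft} yield
\[
 \|\tR W\tR F\|\lesssim\|R_*WR_*F\|\lesssim|g|\frac{d\theta+d^2}{s^2}
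 \le2|g|\frac{\theta^{1/2}}d .
\]
Next, we apply \eqref{eq:W} on the range of $F'$, and then
\eqref{eq:graph}:
\[
 \|W\tR W\tR F\|\le C|g|d\,\big(\|W\tR\|+\|\tR W\tR F\|\big)
 \lesssim|g|\theta^{1/2}.
\]
This proves \eqref{eq:gain}.

If $a$ and $C$ are large enough, $\delta<1$ implies
$\|(W\tR)^2\|\le\frac12$. Then $1+W\tR$ has the inverse
$(1-W\tR)(1-(W\tR)^2)^{-1}$, whose norm is $\lesssim1$. Hence
\[
 (X_{s'}(p)-E+z)^{-1}=\tR-\tR W\tR\,(1+W\tR)^{-1},
\]
and the last term has norm at most $\delta/(8|z|)$. By (a), the only
singularity of $\tR$ in $|z|\le s'/8$ is the pole at $0$ with residue $\Pi$.
Lemma~\ref{lem:center} with $\Delta=s'$ completes the proof.
\end{proof}

To verify (a), we will use the following elementary fact. If $\omega>0$,
$\Re z\ge-\omega/2$ and $|e|\le\omega/4$, then
\begin{equation}\label{eq:elem}
 z'=z+\omega+e\quad\text{satisfies}\quad
 \Re z'\ge\omega/4,\quad|z'|\ge(|z|+\omega)/10 .
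\end{equation}

\section{Estimates for the self-energy operator}\label{S4}

We fix $\kappa=1/(100a)$ and $\eta=\kappa/(16a)$. We put
$\ell(p)=\min(|p|,|p|^2)$ and $\Pi^0=1\otimes|\Omega\ra\la\Omega|$.

\begin{proposition}\label{prop:free}
For every sufficiently small $\epsilon>0$ there are $g_0,C_\epsilon>0$ such
that the following statements hold for $|g|<g_0$ and
$s\in\{\epsilon,\epsilon^2,\dots\}$.

\textup{(i)} For $|p|<s^\kappa$, the operator $T_s(p)$ is of type
$(e_s(p),s/4,s^{-\eta})$. The eigenvalue $e_s$ and its projection $\Pi_s$
are analytic in $(g,p)$. The operator $\Pi_s-\Pi^0$, and the $p$-derivatives
of $e_s(p)-p^2$ of orders $0$ to $4$, are bounded by $C_\epsilon|g|$.

\textup{(ii)} For $|\Im p|<s^\kappa$, $\Re z\ge4|\Im p|^2$ and $z\ne0$,
\[
 \|(T_s(p)-e_s(0)+z)^{-1}\|\le\frac{C_1s^{-\eta}}{|z|+\ell(p)},
\]
where $C_1$ is an absolute constant.

\textup{(iii)} As $s\to0$, the functions $e_s(0)$ and
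$m^{(s)}:=1/\partial_{p_1}^2e_s(0)$ converge uniformly in $g$, with errors
$O(s^{1/2})$.
\end{proposition}

\begin{proof}
We first note two consequences of (i). By rotation invariance, $e_s$ depends
only on $p^2$. For small $g_0$ we therefore have
\[
 |e_s(p)-e_s(0)-p^2|\le C_\epsilon|g||p|^2\le|p|^2/10,\qquad
 |\nabla e_s(p)|\le3|p|.
\]
Hence, if $\Re z\ge4|\Im p|^2$, then $z'=z+e_s(p)-e_s(0)$ satisfies
\begin{equation}\label{eq:zprime}
 \Re z'\ge|p|^2/2,\qquad|z'|\ge c(|z|+|p|^2).
\end{equation}
Thus (i) implies (ii) for $|p|<s^\kappa$. We now argue by induction.
Constants without the index $\epsilon$ do not depend on $\epsilon$.

$\bullet$ \emph{The case $s=\epsilon$.} For $g=0$, the operator
$T_s(p)=(p-P_f)^2+H_f$ is normal. If $|p|\le1/8$, then on the complement of
the vacuum the spectrum of $T_s(p)-p^2$ lies in
$\{\Re\zeta\ge3s/4,\ |\Im\zeta|\le\Re\zeta\}$. Next, let
$y=|\Re p-P_f|^2+H_f+|\Im p|^2$. We have $y\ge c\ell(p)$ and
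$|T_s(p)|\le y$. For $z$ as in (ii), we also have $\Re(T_s(p)+z)\ge y$.
Hence the resolvent bounds in (i) and (ii) hold for $g=0$ with absolute
constants. For $g_0$ small, depending on $\epsilon$, a Neumann series and
Lemma~\ref{lem:center} give (i). A Neumann series also gives (ii) for
$|p|\ge\epsilon^\kappa$.

$\bullet$ \emph{Statement} (i) \emph{for $s'=\epsilon s$.} We apply
Lemma~\ref{lem:step} for $|p|<s^\kappa/2$, with $E=e_s(p)$. To check (a), we
distinguish three kinds of fibers.
\begin{itemize}
\item[--] If $\omega=0$, we use (i).
\item[--] If $s'\le\omega<s^\kappa/2$, we use (i) at the momentum $p-q$,
and \eqref{eq:elem} with $e=e_s(p-q)-e_s(p)$.
\item[--] If $\omega\ge s^\kappa/2$, we use (ii) at the momentum $p-q$, and
\eqref{eq:elem} with $e=e_s(0)-e_s(p)$. Here
$\omega/4\ge4|\Im p|^2$.
\end{itemize}
This gives (a) with $K=Cs^{-\eta}$. To check (b), note that
$\nabla_pR_*=-R_*(2v-\nabla e_s)R_*$. Cauchy's estimate in the ball
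$|p|<s^\kappa$ gives
\[
 \|R_*vR_*\|\le Cs^{-\eta-1-\kappa}+Cs^{\kappa-2\eta-2}.
\]
So (b) holds with $\theta=s^\kappa$ and $K=Cs^{-\eta}$. By the choice of
$\eta$,
\[
 \delta\le C_\epsilon|g|s^{\kappa/16}.
\]
For small $\epsilon$ we have $4K\le s'^{-\eta}$ and
$s'^\kappa\le s^\kappa/4$. Thus $T_{s'}(p)$ is of the required type, and
\[
 \|\Pi_{s'}-\Pi_s\|\le\delta,\qquad|e_{s'}-e_s|\le C_\epsilon|g|s
 \qquad(|p|<s^\kappa/2).
\]
For $|p|<s'^\kappa$, the derivatives of $e_{s'}-e_s$ of order at most four
are therefore bounded by $C_\epsilon|g|s^{1-4\kappa}$. All these increments
are summable over $s$. Hence the constant in (i) and the radius $g_0$ can be
chosen independently of $s$. This also proves (iii).

$\bullet$ \emph{Statement} (ii) \emph{for $s'$ and $|p|\ge s'^\kappa$.} We
apply (ii) at $(p-q,z+\omega)$ and use $\ell(p)\le\ell(p-q)+2\omega$. In
each fiber this gives
\[
 \|(\tX-e_s(0)+z)^{-1}\|\le\frac{5C_1s^{-\eta}}{|z|+\omega+\ell(p)} .
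\]
Since $\ell(p)\ge s'^{2\kappa}$, the bounds \eqref{eq:graph} and
\eqref{eq:W} imply
\[
 \|(W+e_s(0)-e_{s'}(0))(\tX-e_s(0)+z)^{-1}\|
 \le C_\epsilon|g|s^{1/2-\kappa-\eta}\le\tfrac12 .
\]
A Neumann series gives (ii) for $s'$, provided that
$\epsilon^{-\eta}\ge10$.
\end{proof}

Let $g$ be real. By (ii), $e_s(0)=\inf\spec T_s(P)$, and so
$e_s(0)\to\Sigma_0$ by \eqref{eq:remove}. Let $p$ also be real, with
$|p|<s^\kappa/2$, and let $\gF'$ contain all the modes absent from $\gF_s$.
The verification of (a), for $z>0$, shows that $\inf\spec\tX=e_s(p)$. Hence
$\inf\spec T(p)=e_s(p)+O(s^{1/2})$ by \eqref{eq:W}. Choosing
$\epsilon|p|^8<s\le|p|^8$, we obtain \eqref{eq:mass}, with
$m=\lim_{s\to0}m^{(s)}$.

\section{Estimates for the Hamiltonian with Coulomb potential}\label{S5}

\begin{proposition}\label{prop:bound}
There are $\epsilon,g_0,\beta_0>0$ such that the following holds for
$0<\beta\le\beta_0$ and $s_j=\epsilon^{j-1}\beta^2/8$, $j\ge1$. The function
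$\inf\spec H_{s_j}$ extends from real $g$ to an analytic function
$\Sigma_{s_j}$ on $|g|<g_0$, which is an isolated eigenvalue of $H_{s_j}$ of
multiplicity two. These functions are bounded by $\frac12$ and converge
uniformly as $j\to\infty$.
\end{proposition}

\begin{proof}
Constants may now depend on $\epsilon$, unless they are called absolute.

$\bullet$ \emph{Step 1: Insertion of the Coulomb potential.} Choose a power
$s$ of $\epsilon$ with $\epsilon\beta^{2-\kappa}<s\le\beta^{2-\kappa}$. Put
$K=s^{-\eta}\le C\beta^{-2\eta}$. Let $|\Im p|<c_1\beta$, where $c_1$ is a
small absolute constant. By unitary equivalence we may assume that
$\Re p=0$. Let
\[
 \Re z\ge-\beta^2/8,\qquad|z|\ge\beta^2/32,\qquad\zeta=z+\beta^2/4 .
\]
We compare the operators
\[
 R=(T_s(P+p)-e_s(0)+\zeta)^{-1},\qquad R^0=\Pi^0((P+p)^2+\zeta)^{-1}.
\]
Their difference $Y=R-R^0$ is fibered over the values $y$ of $P+p$.

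Let $|y|<s^\kappa$ and $z'=\zeta+e_s(y)-e_s(0)$. By
Proposition~\ref{prop:free}(i) and the maximum principle,
$\|R(y)-\Pi_s(y)/z'\|\le CK/(s+|z'|)$. With \eqref{eq:zprime}, this gives
\[
 \|Y(y)\|\le\frac{C|g|}{\beta^2+|y|^2}+\frac{CK}{s+|y|^2}.
\]
For $|y|\ge s^\kappa$, Proposition~\ref{prop:free}(ii) gives
$\|Y(y)\|\le CK/(s^\kappa|y|)$. By Hardy's inequality,
\begin{equation}\label{eq:VY}
 \|VY\|+\beta^2\|Y\|\le C|g|+CK\beta s^{-1/2}
 \le C(|g|+\beta^{\kappa/4})=:\delta .
\end{equation}

Let $G=\Pi^0((P+p)^2-V+\zeta)^{-1}$. The spectrum of $P^2-V+\beta^2/4$ lies
in $\{0\}\cup[3\beta^2/16,\infty)$. Scaling to $\beta=1$ and taking $c_1$
small, we get $\|VG\|+\beta^2\|G\|\le C$. In the disc $|z|\le\beta^2/32$,
the only singularity of $G$ is a simple pole with residue of rank two. This
pole lies at $z=0$, because its position is analytic in $p$ and invariant
under real shifts of $p$.

We have $(1-VR^0)^{-1}=1+VG$ and $G=R^0(1+VG)$. By \eqref{eq:VY}, the
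operator $1-VR$ has a uniformly bounded inverse if $g_0$ and $\beta_0$ are
small. Thus
\[
 (H_s(p)-e_s(0)+\zeta)^{-1}=R(1-VR)^{-1}.
\]
This operator has norm at most $CK/|z|$, by
Proposition~\ref{prop:free}(ii), and it differs from $G$ by
$O(\delta/\beta^2)$. We apply Lemma~\ref{lem:center} with
$\Delta=\beta^2/4$. It shows that $H_s(p)$ is of type
$(\Sigma_s,\beta^2/16,K_0)$, with $K_0\le C\beta^{-2\eta}$ and
$|\Sigma_s-e_s(0)|\le\beta^2$. As above, $\Sigma_s$ does not depend on $p$.

$\bullet$ \emph{Step 2: Removal of the infrared cutoff.} Put $s_0=s$ and
$\rho_j=2^{-j}c_1\beta$. Suppose that $H_{s_j}(p)$ is of type
$(\Sigma_{s_j},s_{j+1}/2,K_j)$ for $|\Im p|<\rho_j$, with $\Sigma_{s_j}$
independent of $p$. By Step 1 this is true for $j=0$.

We apply Lemma~\ref{lem:step} to the pair $s_j,s_{j+1}$, for
$|\Im p|<\rho_{j+1}$. Real shifts of $p$ are unitary equivalences, so (a)
holds with the constant $10K_j$ by \eqref{eq:elem}. Cauchy's estimate for
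$\nabla_pR_*=-2R_*vR_*$ gives
\[
 \|R_*vR_*\|\le C'K_j/(s_j\rho_j),
\]
with an absolute constant $C'$. Thus (b) holds with an absolute multiple of
$K_j$, with $\theta=\beta^{1-\kappa}$ for $j=0$ and $\theta=\sqrt{s_j}$ for
$j\ge1$.

The lemma yields $K_{j+1}\le C_2K_j$ with an absolute constant $C_2$. We may
assume that $\epsilon$ was chosen so that $\epsilon\le\frac14$ and
$C_2\le\epsilon^{-\eta}$. Then $K_j\le Cs_j^{-\eta}$ for $j\ge1$. The
quantities $\delta$ of the lemma satisfy
\[
 \delta_0\le C|g|\beta^{(1-\kappa)/8-a(\kappa+2\eta)},\qquad
 \delta_j\le C|g|s_j^{1/16-a\eta}\quad(j\ge1).
\]
Both exponents are positive. Hence the induction continues indefinitely,
with $g_0$ independent of $\beta$ and $j$, and
$|\Sigma_{s_{j+1}}-\Sigma_{s_j}|\le s_{j+1}$. For real $g$, the resolvent
bound for $z>0$ shows that $\Sigma_{s_j}=\inf\spec H_{s_j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}(i)]
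By \eqref{eq:remove} and Propositions~\ref{prop:free}
and~\ref{prop:bound}, the functions $\Sigma_0$, $m$ and $\Sigma$ have
uniformly bounded analytic extensions to $|g|<g_0$. They are even in $g$,
because conjugation by the photon number parity changes the sign of $g$. We
take $\alpha_0=g_0^2$.
\end{proof}

\section{Estimate of the binding energy up to the $\beta^2$ term}\label{S6}

We prove Theorem~\ref{thm:two}(ii). Let $g$ be real. Choose a power $s$ of
$\epsilon$ with $\epsilon\beta^8<s\le\beta^8$, and put $\rho=s^\kappa/2$ and
$M=m^{(s)}$. By \eqref{eq:remove} and Proposition~\ref{prop:free}(iii), it
suffices to show that
\begin{equation}\label{eq:mass-claim}
 \inf\spec H_s=e_s(0)-\tfrac12M\beta^2+O(\beta^4s^{-2\kappa-2\eta}).
\end{equation}
Indeed, $s^{-2\kappa-2\eta}\le C\beta^{-1/2}$. We will use the expansion
\begin{equation}\label{eq:shell}
 e_s(p)=e_s(0)+\frac{p^2}{2M}+O(|p|^4)\qquad(|p|\le\rho),
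\end{equation}
which follows from Proposition~\ref{prop:free}(i).

\subsection{Lower bound}
Let $c=c_2s^{\kappa+\eta}$, with a small constant $c_2$. For all real $p$
and small $\beta$,
\[
 T_s(p)-e_s(0)\ge\sqrt{c^2p^2+M^2c^4}-Mc^2 .
\]
For $|p|\le\rho$ this follows from \eqref{eq:shell}, since the right side is
at most $p^2/(2M)-c'\min(|p|^4/c^2,p^2)$ with $c'>0$. For $|p|\ge\rho$ it
follows from Proposition~\ref{prop:free}(ii), since the right side is at
most $c|p|$.

We now use a squaring argument, as in \cite{MR}. Put $b=c^2-4\beta^2>0$ and
$\mu=Mc^2(1+\beta^2/b)^{-1/2}$. Hardy's inequality and the formula for the
hydrogen ground state energy give
\[
 V^2\le4\beta^2P^2,\qquad2\mu V\le bP^2+\mu^2\beta^2/b .
\]
Hence $(V+\mu)^2\le c^2P^2+M^2c^4$. Since the square root is operator
monotone,
\[
 H_s-e_s(0)\ge\mu-Mc^2=-\tfrac12M\beta^2+O(\beta^4/c^2).
\]

\subsection{Upper bound}
Fix a unit vector $\Psi^0$ in the range of $\Pi^0$. For real $|p|\le\rho$,
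let $\Psi(p)$ be the normalization of $\Pi_s(p)\Psi^0$. For $|p|>\rho$, put
$\Psi(p)=\Psi(p')$, where $p'=\rho p/|p|$. By Cauchy's estimate, $\Psi$ is
Lipschitz with constant $C/\rho$. For $|p|>\rho$,
\[
 \la\Psi(p),T_s(p)\Psi(p)\ra=e_s(p')+\nabla e_s(p')\cdot(p-p')+(p-p')^2
 \le e_s(0)+Cp^2 .
\]

Let $\phi$ be the normalized ground state of $P^2/(2M)-V$. Its energy is
$-M\beta^2/2$, and its Fourier transform $\hat\phi(p)$ is a positive
constant times $(M\beta)^{5/2}(p^2+M^2\beta^2)^{-2}$. We use the normalized
trial state $\Phi$ given in momentum space by $\hat\phi(p)\Psi(p)$. By
\eqref{eq:shell},
\[
 \la\Phi,T_s(P)\Phi\ra\le e_s(0)+\frac{\|P\phi\|^2}{2M}
 +C\beta^4+C\beta^5\rho^{-3}.
\]
Moreover, since $\int\hat\phi=O(\beta^{3/2})$,
\begin{align*}
 \la\Phi,V\Phi\ra&=\frac\beta{2\pi^2}\iint
 \frac{\hat\phi(p)\hat\phi(q)}{|p-q|^2}
 \Big(1-\tfrac12\|\Psi(p)-\Psi(q)\|^2\Big)\,dp\,dq\\
 &\ge\la\phi,V\phi\ra-C\beta^4\rho^{-2}.
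\end{align*}
As $\beta\le\rho$, this proves \eqref{eq:mass-claim}. \qed

\subsection{Consequence for the coefficients}
The function $\Sigma-\Sigma_0+m\beta^2/2$ is uniformly bounded for
$|\alpha|<\alpha_0$, and it is $O(\beta^{7/2})$ for real $\alpha\ge0$. Fix
$n\ge1$. The Taylor polynomial of degree $14n$ of this function is then
$O(\beta^{7/2})$ on the interval $[0,\beta^{1/(4n)}]$. All norms on
polynomials of a fixed degree are equivalent. Rescaling the interval to
$[0,1]$, we therefore obtain
\begin{equation}\label{eq:coeff}
 E_n(\beta)=E_n(0)-\tfrac12m_n\beta^2+O(\beta^{13/4}).
\end{equation}

\section{Expansion of the coefficients $E_n(\beta)$ to all orders}\label{S7}

\subsection{Admissible functions}
Let $Y$ be a finite measure space of parameters. For $0<c<1$ and
$I\subset\{1,\dots,N\}$, let $Q_I(c)$ be the set of $t\in(0,1]^N$ such that
$t_i\le c$ exactly when $i\in I$.

\begin{definition}
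A measurable function $f(t,y)$ is \emph{regular} if, for some $c$, it is
given on each $Q_I(c)\times Y$ by a power series $\sum_jf_{I,j}t^j$ in the
variables $(t_i)_{i\in I}$. The coefficients may depend measurably on all
the remaining variables, and must satisfy
$\sum_jc^{|j|}\sup|f_{I,j}|<\infty$.

A \emph{unit} is the product of a Laurent monomial in $t$ and a regular
function with a positive lower bound.

A function is \emph{admissible of degree $l$} if it is a finite sum of terms
$t^j(\log t)^hf$, with $j\in\mathbb Z^N$, $h\in\mathbb N_0^N$, $|h|\le l$
and $f$ regular.
\end{definition}

We apply these notions to functions of positive \emph{scales}
$r_0,r_1,\dots,r_N$, where $r_0=\sqrt\Lambda$ is fixed. Each ordering
$r_{i_0}\ge\dots\ge r_{i_N}$ defines a sector, with coordinates
$t_j=r_{i_j}/r_{i_{j-1}}$. In these coordinates every scale is a constant
times a Laurent monomial. A function of the scales is called regular, a
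unit, or admissible if it has this property in each sector. The closure
properties that we need are collected in Lemma~\ref{lem:adm}.

\subsection{Reduction to chains of Coulomb resolvents}
Write
\[
 H_s+\beta^2/4=H^0+gW_1+g^2W_2,
\]
and let $\Pi$ be the projection onto
$\ker H^0=u\otimes\C^2\otimes\Omega$. For $s>0$, the eigenvalue $0$ of $H^0$
is isolated. Let $E_n(\beta,s)$ be the coefficient of $g^{2n}$ in the mean
of the two perturbed eigenvalues. By Proposition~\ref{prop:bound},
\begin{equation}\label{eq:limit}
 E_n(\beta)=\lim_{j\to\infty}E_n(\beta,s_j)\qquad(n\ge1).
\end{equation}

By Kato's formula \cite[II.2.2 and VII.2]{Kato}, $E_n(\beta,s)$ is a finite
linear combination, with numerical coefficients, of traces
\[
 \operatorname{tr}\big(W_{i_1}S^{(h_1)}\cdots W_{i_b}S^{(h_b)}\big),
 \qquad\textstyle\sum i_j=2n,\quad\sum h_j=b-1 .
\]
Here $S^{(0)}=-\Pi$, and $S^{(h)}$ is the $h$-th power of the reduced
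resolvent
\[
 S=\lim_{\tau\to0}\big((H^0+\tau^2)^{-1}-\tau^{-2}\Pi\big).
\]
Each trace contains a factor $\Pi$. Hence $E_n(\beta,s)$ is the limit, as
$\tau\to0$, of a polynomial in $\tau^{-2}$ and in \emph{chains}. By a chain
we mean a matrix element, between basis vectors of $\ker H^0$, of a word in
$W_1$, $W_2$ and $(H^0+\tau^2)^{-1}$ which contains at least one $W_i$. Each
nonzero monomial of this polynomial contains $2n$ field operators, at most
$2n-1$ resolvents, and at most $n$ chains.

By Wick's theorem and the pull-through formula, a chain with $2n'$ field
operators and $l$ resolvents is a finite sum of integrals
\begin{equation}\label{eq:chain}
 \int_{s\le|k_i|\le\Lambda}\la u,\pi_0G_1\pi_1\cdots G_l\pi_lu\ra
 \prod_{i=1}^{n'}\frac{\chi(|k_i|)^2\,dk_i}{|k_i|}.
\end{equation}
Each $\pi_j$ is a polynomial in $P$ and the $|k_i|$, of degree at most one
in $P$, whose coefficients are bounded functions of the directions of the
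$k_i$. For certain sets $J_j\subset\{1,\dots,n'\}$,
\[
 G_j=\big((P-K_j)^2-V+\mu_j^2\big)^{-1},\quad K_j=\sum_{i\in J_j}k_i,\quad
 \mu_j^2=\frac{\beta^2}4+\tau^2+\sum_{i\in J_j}|k_i| .
\]

\begin{lemma}\label{lem:chain}
The integral \eqref{eq:chain} is admissible of degree $n'+2l+1$ as a
function of the scales $r_0$, $\beta$, $\tau$ and $\sqrt s$.
\end{lemma}

\begin{proof}
$\bullet$ \emph{Momentum representation.} Put
\[
 D_j(q)=|q-K_j|^2+\mu_j^2,\qquad\nu_j=\frac\beta{2\mu_j}<1,\qquad
 d_j=\frac{2\mu_j|q-q'|}{\sqrt{D_j(q)D_j(q')}}\le2 .
\]
By Lemma~\ref{lem:green}, the kernel of $G_j$ is
\begin{equation}\label{eq:kernel}
 \frac{\delta(q-q')}{D_j(q)}+\frac\beta{2\pi^2}\,
 \frac{1+\nu_jd_j^2/(1-\nu_j)+\nu_j\Gamma(\nu_j,d_j)}
 {D_j(q)\,|q-q'|^2\,D_j(q')}.
\end{equation}
Also, $\hat u(q)$ is a constant times $\beta^{5/2}(q^2+\beta^2/4)^{-2}$.

For fixed $\beta,\tau,s$, the numerator in \eqref{eq:kernel} is bounded.
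Hence the absolute value of the kernel of $G_j\pi_j$ maps functions of order
$(1+|q|)^{-4}$ to functions of the same order. The integral over the
electron momenta $q_0,\dots,q_l$ and the $k_i$ therefore converges
absolutely.

$\bullet$ \emph{Choice of variables.} We use the scales $r_i=|k_i|^{1/2}$,
which lie between $\sqrt s$ and $r_0$. We write $q_0=\rho_0\theta_0$ with
$\theta_0\in S^2$. For each $j\ge1$ we split \eqref{eq:kernel} into three
parts.
\begin{itemize}
\item[--] In the delta term, $q_j=q_{j-1}$.
\item[--] In the \emph{near} part, $q_j=q_{j-1}+|q_{j-1}|y_j$ with
$|y_j|\le\frac12$. Then $|q_j-q_{j-1}|^{-2}dq_j=|q_{j-1}|\,|y_j|^{-2}dy_j$.
\item[--] In the \emph{far} part, $|q_j-q_{j-1}|>|q_{j-1}|/2$, and we write
$q_j=\rho_j\theta_j$ with a new scale $\rho_j$ and $\theta_j\in S^2$.
\end{itemize}
The directions of the $k_i$, the $\theta_j$ and the $y_j$ form the parameter
space $Y$. Its measure is finite, since $|y|^{-2}$ is locally integrable.
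Each $q_j$ is one of the scales $\rho_i$ times a vector which depends only
on the parameters and has length in $[2^{-l},2^l]$. We restrict all the
$\rho_i$ to an interval $[\rho_-,\rho_+]$, whose endpoints we add to the
list of scales.

$\bullet$ \emph{The elementary factors.} Since
$|K_j|^2\le n'\Lambda\sum_{i\in J_j}|k_i|$, we have
\[
 D_j(q)\asymp|q|^2+\beta^2+\tau^2+\sum_{i\in J_j}r_i^2 .
\]
In a given sector, let $\bar r$ be the largest scale that occurs on the
right. Then $D_j(q)/\bar r^2$ is a polynomial in $t$ with bounded
coefficients and a positive lower bound. Here we use that
$|k_i|/\bar r=r_0(r_i/\bar r)(r_i/r_0)$ is a constant times a monomial with
nonnegative exponents. Thus $D_j(q)$ and its square root are units. The same
argument applies to $\mu_j$, to $q^2+\beta^2/4$, and to
\[
 1-\nu_j=\frac{\mu_j^2-\beta^2/4}{\mu_j^2(1+\nu_j)} .
\]
The function $\nu_j$ is a bounded unit, and hence regular. The function
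$\chi(r_i^2)$ is regular, because it is bounded and equals $1$ when
$r_i/r_0$ is small.

Write $|q_j-q_{j-1}|=\bar\rho\,w$, where $\bar\rho$ is the larger of the
scales of $q_j$ and $q_{j-1}$. In the near part, $w$ is a bounded function
of the parameters. In the far part, let $1_{\rm far}$ be the indicator
function of the far region. Then $w$, $w^2\log w$, $1_{\rm far}$ and
$1_{\rm far}w^{-2}$ are bounded functions of the parameters and of the ratio
of the two scales. When this ratio is small, they are analytic in it,
uniformly in the parameters. So all these functions are regular. In both
parts, $d_j=\tilde d\,w$, where
\[
 \tilde d=\frac{2\mu_j\bar\rho}{\sqrt{D_j(q_j)D_j(q_{j-1})}}
\]
is a bounded unit. Hence $d_j$ is regular.

$\bullet$ \emph{The factor $\Gamma(\nu_j,d_j)$.} On $Q_I(c)\times Y$, let
$d^0$ be the constant term of the series for $d_j$. It does not depend on
$(t_i)_{i\in I}$, so the indicator function of $\{d^0<\frac12\}$ is regular.
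Moreover, $d_j-d^0$ is uniformly small when $c$ is small. We now apply
Lemma~\ref{lem:green}. Where $d^0\ge\frac12$, the function $\Gamma$ is
analytic, and the composition is regular. Where $d^0<\frac12$,
\[
 \Gamma(\nu_j,d_j)=\Gamma_0(\nu_j,d_j)+\Gamma_1(\nu_j,d_j)\,\tilde d^{\,2}
 \big(w^2\log w+w^2\log\tilde d\,\big).
\]
Thus $\Gamma(\nu_j,d_j)$ is admissible of degree one.

$\bullet$ \emph{Integration.} The whole integrand is therefore admissible of
degree $l$, with respect to the measures $dr_i/r_i$, $d\rho_i/\rho_i$ and
the measure on $Y$. We integrate over $Y$, over the $n'$ scales $r_i$, and
over the at most $l+1$ scales $\rho_i$. Then we let $\rho_-\to0$ and
$\rho_+\to\infty$. The claim follows from Lemma~\ref{lem:adm}.
\end{proof}

\subsection{Concluding the proof of Theorem~\ref{thm:two}(iii)}
By Lemma~\ref{lem:chain}, each monomial in the chains is admissible of
degree at most $n+2(2n-1)+n\le6n$. We apply Lemma~\ref{lem:adm}(3) to the
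limit $\tau\to0$, and then to the limit \eqref{eq:limit}. It follows that
$E_n$ is admissible of degree $6n$ in the single variable $\beta/r_0$.

This means that, for small $\beta$, $E_n(\beta)$ is a polynomial of degree
at most $6n$ in $\log\beta^{-1}$. Its coefficients are convergent Laurent
series in $\beta$ with finitely many negative powers. By \eqref{eq:coeff},
the only terms $\beta^j(\log\beta^{-1})^l$ with $j\le3$ are $E_n(0)$ and
$-m_n\beta^2/2$. \qed

\section{Estimate of $E_1(\beta)$ up to the $\beta^4$ term}\label{S8}

\subsection{Proof of Theorem~\ref{thm:two}(iv)}
For a photon momentum $k$, put
\[
 t=|k|,\quad\lambda=t+t^2,\quad X=2k\cdot P,\quad h=P^2-V+\beta^2/4,
\]
and
\[
 G=(h+\lambda)^{-1},\qquad G_k=(h+\lambda-X)^{-1}.
\]
Since $h+t^2-X$ is unitarily equivalent to $h\ge0$, we have
$\|G_k\|\le1/t$. Let $F_\perp$ and $F_\parallel$ denote $(e\cdot P)u$ for a
unit vector $e$ perpendicular and parallel to $k$, respectively.
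Second-order perturbation theory and \eqref{eq:limit} give
\begin{equation}\label{eq:E1}
 E_1(\beta)=-\frac1\pi\int_0^\infty\chi(t)^2
 \Big(8\la F_\perp,G_kF_\perp\ra+2\gamma^2t^2\la u,G_ku\ra\Big)\,t\,dt .
\end{equation}
The terms linear in $\gamma$ vanish because the Pauli matrices are
traceless.

From $u_1=(8\pi)^{-1/2}e^{-|x|/2}$ one computes
\[
 \int d\varrho=\int\xi\,d\varrho=\tfrac14,\qquad\|P^2u_1\|^2=\tfrac5{16}.
\]
The measure $\varrho$ is supported in $[\frac3{16},\infty)$. It has a finite
moment of order $\frac54$, since $\nabla u_1\in H^{5/4}$.

We use the identity $G_k=G+GXG+GXG_kXG$. The middle term drops out by
parity. For $F=F_\perp$ or $F_\parallel$, we obtain
\begin{gather}
 \la u,G_ku\ra=\frac1\lambda
 +\frac{4t^2}{\lambda^2}\la F_\parallel,G_kF_\parallel\ra,\label{eq:uu}\\
 \la F,G_kF\ra=\frac{\beta^2}{12\lambda}
 -\frac{\beta^4}{3\lambda}\int\frac{\xi\,d\varrho(\xi)}{\lambda+\beta^2\xi}
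 +\la XGF,G_kXGF\ra .\label{eq:FF}
\end{gather}

Now rescale $x$ by $\beta$, and let $\beta\to0$ with $t>0$ fixed. Then
$\lambda G\to1$ strongly on $H^1$, with a bound uniform in $t$ and $\beta$.
Also, $G_k\to1/\lambda$ strongly on $L^2$. Hence
$\beta^{-4}\la XGF,G_kXGF\ra$ is bounded by $C/t$ and converges to
\[
 \frac4{\lambda^3}\|(k\cdot P)(e\cdot P)u_1\|^2=
 \begin{cases}t^2/(12\lambda^3),&e\perp k,\\
 t^2/(4\lambda^3),&e\parallel k.\end{cases}
\]
We insert \eqref{eq:uu} and \eqref{eq:FF} into \eqref{eq:E1} and use
dominated convergence. This gives
\begin{align*}
 E_1(\beta)={}&-\frac{2\gamma^2}\pi\int_0^\infty\frac{t^2\chi^2}{1+t}\,dt
 -\frac{2\beta^2}{3\pi}\int_0^\infty\chi^2
 \Big(\frac1{1+t}+\frac{\gamma^2t^2}{(1+t)^3}\Big)dt\\
 &+\frac{8\beta^4}{3\pi}\int\xi\,I(\beta^2\xi)\,d\varrho(\xi)\\
 &-\frac{2\beta^4}{3\pi}\int_0^\infty\chi^2
 \Big(\frac1{(1+t)^3}+\gamma^2\frac{t(2t-1)}{(1+t)^5}\Big)dt+o(\beta^4),
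\end{align*}
where
\[
 I(y)=\int_0^\infty\frac{\chi(t)^2\,dt}{(1+t)(t+t^2+y)} .
\]
Comparison with \eqref{eq:coeff} proves \eqref{eq:m1}.

As $y\to0$, $I(y)+\log y$ converges to the limit that appears in the
definition of $c_*$, which we call $c_\chi$. Moreover,
$|I(y)+\log y|\le C+\log_+y$ for all $y>0$. By dominated convergence,
\[
 \int\xi\,I(\beta^2\xi)\,d\varrho(\xi)
 =\frac14\Big(\log\frac4{k_0\beta^2}+c_\chi\Big)+o(1).
\]
This completes the proof of Theorem~\ref{thm:two}. \qed

\subsection{Concluding the proof of Theorem~\ref{thm:main}}
By Theorem~\ref{thm:two}(i), $|E_n(\beta)|\le C\alpha_0^{-n}$ uniformly in
$\beta$. Therefore
\[
 \Sigma_0-\Sigma=\frac{Z^2\alpha^2}4
 +\sum_{n=1}^N\alpha^n\big(E_n(0)-E_n(Z\alpha)\big)+O(\alpha^{N+1}).
\]
We insert Theorem~\ref{thm:two}(iii) and expand the $f_{n,l}$ in Taylor
series. A term $\alpha^n\beta^j(\log\beta^{-1})^l$ contributes to $P_{n+j}$.
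If $l\ge1$, then $j\ge4$, and so $l\le6n\le6(n+j-4)$. This proves the
expansion, together with the bounds on the degrees and on the remainder.

Up to the order $\alpha^5$, the only contributions are $Z^2\alpha^2/4$, the
terms $\frac12m_n\alpha^n\beta^2$ with $n\le3$, and the term of order
$\beta^4$ in $E_1$. The last one is given by Theorem~\ref{thm:two}(iv). \qed

\appendix
\section{Auxiliary Lemmata}\label{SA}

\begin{lemma}\label{lem:adm}
\textup{(1)} Regular functions form an algebra. So do admissible functions,
and their degrees add under multiplication. Suppose that $f$ is regular with
values in a compact subset of $\R^b$, and that $\varphi$ is analytic near
this subset. Then $\varphi(f)$ is regular. Consequently, quotients of units
are units, and so are square roots of units with even exponents. Logarithms
of units are admissible of degree one, and bounded units are regular. A
function remains regular, a unit, or admissible when further scales are
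added to its arguments.

\textup{(2)} Let $F$ be admissible of degree $l$. Then its integral over $Y$
is admissible of degree $l$. If $r_i$, $r'$, $r''$ are three of the scales,
then $\int_{r'}^{r''}F\,dr_i/r_i$ is admissible of degree $l+1$.

\textup{(3)} Let $F$ be admissible of degree $l$. Suppose that, for each
value of the other scales, $F$ has a finite limit as one scale tends to $0$
(or to $\infty$) along some sequence. Then the limit is admissible of
degree $l$.
\end{lemma}

\begin{proof}
(1) The constant $c$ may always be decreased, and the norm
$\sum_jc^{|j|}\sup|f_{I,j}|$ is submultiplicative. When $c$ is decreased to
$c'$, the nonconstant part of each series has norm $O(c'/c)$. It can then be
inserted into the Taylor series of $\varphi$ at the constant term. The
statements about units follow, once we note that the monomial of a bounded
unit has nonnegative exponents.

Adding a scale either adds a coordinate or replaces a coordinate $t$ by a
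product $t't''$. If $t'\le c$ or $t''\le c$, the series in $t$ applies.
Otherwise, bounded measurable dependence on $t'$ and $t''$ is all that is
required.

(2) Integration over $Y$ is done term by term. For the integral over $r_i$,
fix a sector of the other scales, and split the integral at these scales.
Each piece is a sum of terms
\[
 \int_t^1x^{j_1}(t/x)^{j_2}(\log x)^{h_1}(\log(t/x))^{h_2}
 f(x,t/x)\,\frac{dx}x ,
\]
where $t$ is the ratio of two adjacent scales and $f$ is regular. We
suppress the other coordinates. The estimates below can be summed over the
series in those coordinates.

For $t>c^2$, the integral is bounded. For $t\le c^2$, we split it into the
integrals over $[t,t/c]$, $[t/c,c]$ and $[c,1]$. On $[c,1]$ we expand $f$ in
powers of $t/x\le c$. This gives $t^{j_2}$ times a polynomial of degree
$h_2$ in $\log t$, whose coefficients are power series converging absolutely
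for $t\le c^2$. The interval $[t,t/c]$ is treated in the same way, after the
substitution $x\mapsto t/x$.

On $[t/c,c]$ we expand $f$ in both arguments. For integers $i$ and $j$,
\[
 \int_{t/c}^cx^i(t/x)^j(\log x)^{h_1}(\log(t/x))^{h_2}\frac{dx}x
 =t^jc^{i-j}p_1(\log t)+t^ic^{j-i}p_2(\log t).
\]
The polynomials $p_1$ and $p_2$ have degree at most $h_1+h_2+1$. Their
coefficients are bounded uniformly in $i$ and $j$, since either $i=j$ or
$|i-j|\ge1$. At $t=c^2$, both prefactors equal $c^{i+j}$. So the resulting
series again converge absolutely for $t\le c^2$.

(3) Consider a sector in which the scale in question is the smallest (or the
largest). Only one coordinate $t$ depends on this scale. For small $t$ we
have a convergent expansion $F=\sum_{j\ge-j_0}\sum_{h\le l}
F_{j,h}t^j(\log t)^h$, whose coefficients are admissible of degree $l$. A
finite limit along a sequence forces $F_{j,h}=0$ for $j<0$, and
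$F_{0,h}=0$ for $h>0$. The limit is then $F_{0,0}$.
\end{proof}

The kernel formula in the next lemma is due to Schwinger \cite{Schwinger}.
We recall its derivation in our normalization.

\begin{lemma}\label{lem:green}
Let $\mu>\beta/2$, $\nu=\beta/(2\mu)$ and $D(q)=q^2+\mu^2$. Put
$d=2\mu|q-q'|(D(q)D(q'))^{-1/2}$. Then $d\le2$, and the kernel of
$(P^2-V+\mu^2)^{-1}$ in momentum space is
\[
 \frac{\delta(q-q')}{D(q)}+\frac\beta{2\pi^2}\,
 \frac{1+\nu d^2/(1-\nu)+\nu\Gamma(\nu,d)}{D(q)\,|q-q'|^2\,D(q')},
\]
where
\[
 \Gamma(\nu,d)=d^2\int_0^1x^{-\nu}
 \Big(\frac1{(1-x)^2+xd^2}-1\Big)dx .
\]
The function $\Gamma$ is analytic near $[0,1]\times(0,2]$. For $d\le1$ we
have $\Gamma=\Gamma_0+\Gamma_1d^2\log d$, with $\Gamma_0$ and $\Gamma_1$
analytic near $[0,1]\times[0,1]$.
\end{lemma}

\begin{proof}
Under Fock's stereographic projection of $q/\mu$ onto the unit sphere $S^3$,
the quantity $d$ becomes the chordal distance. The operator
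$D^{-1/2}VD^{-1/2}$ becomes the operator on $L^2(S^3)$ with kernel
$\nu/(2\pi^2d^2)$. Write $d=2\sin(\vartheta/2)$. The projection $Y_n$ onto
the spherical harmonics of degree $n-1$ has the kernel
$n\sin(n\vartheta)/(2\pi^2\sin\vartheta)$, and
\[
 \frac1{2\pi^2}\,\frac1{(1-x)^2+xd^2}=\sum_{n\ge1}\frac{x^{n-1}}n\,Y_n .
\]
Letting $x\to1$, we see that $D^{-1/2}VD^{-1/2}$ corresponds to
$\sum_n(\nu/n)Y_n$. The formula for the kernel now follows from
\[
 \Big(1-\frac\nu n\Big)^{-1}
 =1+\frac\nu n+\frac{\nu^2}n\int_0^1x^{n-1-\nu}\,dx .
\]

The bracket in the definition of $\Gamma$ is $O(x)$ as $x\to0$. Hence
$\Gamma$ is analytic for $\Re\nu<2$ and $d$ near $(0,2]$. For real $\nu$ we
have
\[
 \Gamma=\frac{d^2}{\sin\vartheta}\,\Im\Phi,\qquad
 \Phi=\sum_{n\ge2}\frac{e^{in\vartheta}}{n-\nu}.
\]
Moreover,
\[
 \partial_\vartheta\big(e^{-i\nu\vartheta}\Phi\big)
 =\frac{ie^{i(2-\nu)\vartheta}}{1-e^{i\vartheta}},
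\]
and the right side is $-1/\vartheta$ plus a function analytic for
$|\vartheta|<2\pi$. Integrating from $\vartheta=\pi$, we find that
$\Im\Phi+\sin(\nu\vartheta)\log\vartheta$ is real analytic near
$[0,1]\times[0,\pi]$. This gives the last claim, since $\vartheta/d$ is
analytic and positive for $0\le d\le1$.
\end{proof}

\end{document}
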